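\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mn}{\mathcal{M}_{n}}
\newcommand{\mnp}{\mathcal{M}_{n+1}}
\DeclareMathOperator{\ft}{ft}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Star}{Star}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Families of rational tropical curves via moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fran\c{c}ois and Hampe that the tropical moduli space $\mn$ classifies families of $n$-marked rational curves over smooth tropical varieties. The main tool is the tropical Menelaus relation, which recovers the line through each edge of a fibre linearly from the marked points.
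\end{abstract}

\maketitle

\section{Introduction}

The points of the tropical fan $\mn$ are the metric trees with $n$ labelled leaves \cite{SS,Mi1,GKM}. Fran\c{c}ois and Hampe showed that this fan is also a moduli space in the functorial sense. They defined families of curves $T\to B$ over a smooth tropical variety $B$ and proved that, up to equivalence, each of them is the pull-back of the forgetful map $\ft:\mnp\to\mn$ along a unique morphism $B\to\mn$ \cite[theorem 5.6]{FH}. This paper gives a simpler proof of their theorem, with the same hypotheses and the same correspondence.

The difficulty is to see that the map $B\to\mn$ which records the fibres is a morphism. The proof in \cite{FH} first shows that it is affine on cells, then that it is integral, and then that it respects the balancing equations of $B$; an induction over the flats of a matroid finally turns such a ``pseudo-morphism'' into a morphism. We replace these steps by two identities inside a single fibre. Let the leaves have directions $u_i$ and carry marked points $s_i$. If an edge with direction $u$ passes through $y$ and points towards the leaves in $I$, then
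\[ u=\sum_{i\in I}u_i \qquad\text{and}\qquad y\wedge u=\sum_{i\in I}s_i\wedge u_i. \]
By the first identity the edge persists in nearby fibres. By the second, the line through it moves in an integer affine linear way, because the marked points do. The coordinates of $\mn$ can be read off from these lines.

Section \ref{sec_prelim} lists the facts we quote; no result of \cite{FH} is among them. In section \ref{sec_product} we describe the fibre product $B\times_{\mn}\mnp$ as a union of $n-1$ graphs over $B\times\R$ and find its weights from the projection formula (proposition \ref{product}). It is then immediate that it is a family of curves, as we check in section \ref{sec_families} (proposition \ref{pullback}). Section \ref{sec_morphism} contains the argument sketched above and the main theorem \ref{main}. As a by-product, the theorem stays true when the lattice axiom is removed from the definition of a family (remark \ref{axiom}).

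The second identity is the tropical Menelaus relation for the moments $y\wedge u$; see Mikhalkin \cite[proposition 39]{Mi2} for plane curves and \cite{Ka,Bl} for higher dimensions. The use of cross ratios as coordinates is also due to Mikhalkin \cite{Mi1}. Apart from \cite{FH}, the closest earlier work is that of Cavalieri, Gross and Markwig \cite{CGM}, from which we take the idea of studying cross ratios in a family by extending harmonic functions from one fibre to its neighbours. Their definition of a family requires an exact sequence of sheaves of affine functions. This is not assumed in \cite{FH}, and the Menelaus relation saves us from proving it. A different moduli functor, on cone complexes, is treated in \cite{CCUW}.

\section{Preliminaries and notations}\label{sec_prelim}

This section fixes our conventions, which are those of \cite{FH}, and states the results we use without proof.

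\subsection{Tropical intersection theory:}
A tropical cycle is a finite, weighted, balanced, rational polyhedral complex of pure dimension in a vector space $V=\Lambda\otimes\R$, taken up to refinement. It is a variety if its weights are positive. Morphisms are locally integer affine linear maps. A morphism $g:T\to B$ is \emph{locally surjective} if its linear part $\lambda_{g,p}:\Star_T(p)\to\Star_B(g(p))$ is onto for all $p\in T$. A variety is \emph{smooth} if it is locally isomorphic to a matroid variety modulo a lineality space. Smooth varieties have all weights equal to $1$, and their stars and products are smooth. We need the following facts.

\begin{enumerate}
\item[(A)] A connected smooth variety $X$ is irreducible: every subcycle of full dimension is an integer multiple of $X$ \cite[lemma 2.4]{FR}.

\item[(B)] Cycles in a smooth variety $X$ have an intersection product with unit $X$. A morphism $f:X\to Y$ of smooth varieties induces a functorial, codimension preserving pull-back of cycles with
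\[ |f^*C|\subseteq f^{-1}|C| \qquad\text{and}\qquad f_*(f^*C\cdot D)=C\cdot f_*D. \]
The pull-back of $C$ along a projection $Y\times Y'\to Y$ is $C\times Y'$. The graph of $f$ satisfies $\Gamma_f\cdot(\{p\}\times Y)=\{(p,f(p))\}$ for all $p\in X$ \cite[sections 6 and 8]{FR}.

\item[(C)] Every zero-dimensional cycle in a smooth variety $B$ is cut out by a unique cocycle. If $\psi$ cuts out the point $b$, the fibre of a morphism $g:T\to B$ is defined as $g^*(b):=g^*\psi\cdot T$ \cite[corollary 4.9, remark 4.11]{Fr}. Such products are computed on stars and obey the projection formula \cite[definition 3.24, proposition 3.28]{Fr}. Thus $|g^*(b)|\subseteq g^{-1}(b)$, the star of $g^*(b)$ at $p\in g^{-1}(b)$ is $\lambda_{g,p}^*(0)$, and for every integer linear form $\ell$
\begin{equation}\label{degree}
(g,\ell)_*T=m\cdot(B\times\R)\quad\Longrightarrow\quad (g,\ell)_*\,g^*(b)=m\cdot(\{b\}\times\R).
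\end{equation}
\end{enumerate}

\subsection{Smooth curves:}
For a one-dimensional variety, smoothness means that all weights are $1$ and that, if $w_0,\dots,w_r$ are the primitive outgoing directions at a point, then $w_1,\dots,w_r$ are part of a basis of $\Lambda$. Since $\sum w_k=0$, it follows that
\begin{equation}\label{smooth}
\text{for all } m_0,\dots,m_r\in\Z \text{ with sum } 0 \text{ there is } \ell\in\Lambda^\vee \text{ with } \ell(w_k)=m_k \text{ for all } k.
\end{equation}
Only points of valence at least $3$ are called vertices. No two directions at a vertex are opposite, so \emph{every segment or ray in a smooth curve lies in a single edge}. The curve is rational if it is a tree. Its unbounded edges are its leaves, and its bounded edges are measured by lattice length.

\subsection{Moduli spaces:}
Let $n\geq3$ and $[n]=\{1,\dots,n\}$. We write $C(a)$ for the $n$-marked metric tree given by $a\in\mn$. It is covered by the paths $P_1,\dots,P_{n-1}$, where $P_i$ runs from the infinite end of leaf $i$ to the infinite end of leaf $n$. The \emph{height} is the function on $C(a)$ which has slope $1$ along every $P_i$ and vanishes where $P_1$ and $P_2$ merge. For distinct $i,j<n$ let $a_{ij}$ be the height at which $P_i$ and $P_j$ merge.

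Up to a constant independent of $i$ and $j$ we have $2a_{ij}=\dist_{ij}-\dist_{in}-\dist_{jn}$, where $\dist$ denotes the distance between two leaves. So the $a_{ij}$ are the coordinates which identify $\mn$ with the matroid variety of the complete graph $K_{n-1}$ modulo $\R\cdot(1,\dots,1)$ (\cite[section 4]{AK}, \cite[section 7]{FR}); the normalisation $a_{12}=0$ takes the place of the quotient. In particular, $\mn$ is smooth and the remaining $a_{ij}$ are lattice coordinates on its ambient space.

We label the leaves in $\mnp$ by $0,1,\dots,n$ and write its points as $(a,x)$, where $x_i:=a_{0i}$ for $1\leq i<n$. Then $\ft(a,x)=a$.

\section{Fibres and fibre products}\label{sec_product}

In this section we compare fibres and fibre products, which are defined by intersection theory, with their set-theoretic versions. The first lemma is the case of \cite[lemma 3.3]{FH} that we need.

\begin{lemma}\label{support}
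Let $g:T\to B$ be a locally surjective morphism of varieties, with $B$ smooth and $\dim T=\dim B+1$. Then $|g^*(b)|=g^{-1}(b)$ for all $b\in B$.
\end{lemma}

\begin{proof}
By (C) we may pass to stars, so that $g$ is a linear surjection of fans, and we have to show that $g^*(0)\neq0$. Some maximal cone $\sigma$ of $T$ has an image of dimension $\dim B$. Choose an integer linear form $\ell$ such that $(g,\ell)$ is injective on $\sigma$. The weights of $T$ are positive, so $(g,\ell)_*T\neq0$. By (A) this cycle is a multiple of $B\times\R$, and \eqref{degree} gives $g^*(0)\neq0$.
\end{proof}

Next we put the well-known fibres of the forgetful map (cf.\ \cite[proposition 2.1.21]{Rau}) into coordinates. The points of $\ft^{-1}(a)$ arise by attaching leaf $0$ at a point $p\in C(a)$, and the resulting coordinate $x_i(p)$ is the height of the point of $P_i$ nearest to $p$. Thus $x_i$ is a continuous function on $C(a)$ which has slope $1$ along $P_i$ and is constant on all other edges. With $a_{ii}:=-\infty$, the point of height $t$ on $P_i$ has the coordinates
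\begin{equation}\label{coordinates}
x_j=\max\{t,a_{ij}\},\qquad j=1,\dots,n-1.
\end{equation}

\begin{lemma}\label{line}
The set $\ft^{-1}(a)$, with all weights $1$, is a smooth curve isomorphic to $C(a)$.
\end{lemma}

\begin{proof}
By \eqref{coordinates}, a point $p$ has height $\min_j x_j(p)$ and lies on those $P_j$ for which the minimum is attained. So $p\mapsto x(p)$ is injective. Its derivative upwards along an edge is $e_I:=\sum_{i\in I}e_i\in\Z^{n-1}$, where $I$ lists the paths containing that edge. This vector is primitive, so lengths are preserved. The outgoing directions at a vertex are $e_{I_1}+\dots+e_{I_r},-e_{I_1},\dots,-e_{I_r}$ for disjoint non-empty sets $I_k$, so the image is balanced and smooth.
\end{proof}

\begin{definition}[{\cite[definition 3.6]{FH}}]
Let $B$ be smooth and let $f=(f_{ij}):B\to\mn$ be a morphism. The \emph{fibre product} of $f$ and $\ft$ is the cycle
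\[ B^f:=(f\times\ft)^*\Delta \]
of dimension $\dim B+1$ in $B\times\mnp$, where $\Delta$ is the diagonal of $\mn\times\mn$. Its projection to $B$ is denoted by $\pi_B$.
\end{definition}

\begin{notation}\label{cells}
By (B), the support of $B^f$ lies in $S:=\{(b,a,x)\in B\times\mnp: a=f(b)\}$. By \eqref{coordinates}, $S$ is the union of the images of the maps
\[ \gamma_i:B\times\R\to S,\qquad (b,t)\mapsto\bigl(b,\,f(b),\,(\max\{t,f_{ij}(b)\})_{j<n}\bigr),\qquad i<n, \]
where $f_{ii}:=-\infty$. The map $\gamma_i$ is a section of $q_i:(b,a,x)\mapsto(b,x_i)$.

Take a polyhedral structure of $B$ on whose cells $\beta$ no difference of two coordinates of $f$ changes sign, and cut each $\beta\times\R$ along the graphs of all $f_{ij}$ with $i\neq j$. The maps $\gamma_i$ are integer affine linear on the resulting cells $\rho$. Moreover, $\gamma_i(b,t)=\gamma_j(b',t')$ if and only if $(b,t)=(b',t')$ and $t\geq f_{ij}(b)$. Hence the polyhedra $\gamma_i(\rho)$ form a polyhedral complex with support $S$. We write $[S]$ for this complex with all weights $1$.
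\end{notation}

\begin{proposition}\label{product}
We have $B^f=[S]$. For each $b\in B$ the cycle $\pi_B^*(b)$ is $\{b\}\times\ft^{-1}(f(b))$ with all weights $1$.
\end{proposition}

Both claims will follow from one criterion.

\begin{lemma}\label{weights}
A cycle $Z$ of dimension $\dim B+1$ with $|Z|\subseteq S$ equals $[S]$ if and only if $(q_i)_*Z=B\times\R$ for all $i<n$.
\end{lemma}

\begin{proof}
Outside $P_i$ the function $x_i$ only takes the values $a_{ij}$. So a general point $y$ of a maximal cell $\rho$ has $\gamma_i(y)$ as its only preimage under $q_i$ in $S$. The lattice index of $q_i$ on $\gamma_i(\rho)$ is $1$, since its inverse $\gamma_i$ is integral. Therefore the weight of $(q_i)_*Z$ at $y$ is the weight of $Z$ at $\gamma_i(y)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{product}]
We may assume that $B$ is connected. The cycle $(f\times\id)^*\Delta$ in $B\times\mn$ has dimension $\dim B$ and is supported on $\Gamma_f\cong B$, so it equals $m\cdot\Gamma_f$ by (A). The projection formula gives
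\[ (f\times\id)_*\bigl(m\,\Gamma_f\cdot(\{b\}\times\mn)\bigr)=\Delta\cdot(\{f(b)\}\times\mn). \]
By (B), the left side is a point of weight $m$ and the right side is a point of weight $1$. Hence $(f\times\id)^*\Delta=\Gamma_f$.

Now fix $i<n$ and consider
\[ Q:=\id\times(\ft,x_i):B\times\mnp\to B\times\mn\times\R. \]
Lemma \ref{weights} for the identity of $\mn$, where $[S]$ is a copy of the cycle $\mnp$, shows that $Q_*(B\times\mnp)=B\times\mn\times\R$. Functoriality gives $B^f=Q^*(\Gamma_f\times\R)$, so $Q_*B^f=\Gamma_f\times\R$ by the projection formula. Thus $(q_i)_*B^f=B\times\R$, and \eqref{degree} yields $(q_i)_*\pi_B^*(b)=\{b\}\times\R$. The two claims follow from lemma \ref{weights}, applied over $B$ and over $\{b\}$.
\end{proof}

\section{Families of curves}\label{sec_families}

We recall what a family is and check that $B^f$ is one.

\begin{definition}[{Family of curves, \cite[definition 4.1]{FH}}]\label{family}
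A \emph{family of $n$-marked curves} over a smooth variety $B$ is a locally surjective morphism of varieties $g:T\to B$ with the following properties and data.
\begin{enumerate}
\item Every fibre $g^*(b)$ is a smooth rational curve with $n$ leaves.
\item For all cells $\tau$ of some polyhedral structure of $T$, the linear part of $g$ maps the lattice of $\tau$ onto the lattice of $g(\tau)$.
\item A \emph{marking} is given: on each member $U$ of an open cover of $B$ there are integer affine linear sections $s_1,\dots,s_n:U\to T$ of $g$, such that for $b\in U$ each leaf of $g^*(b)$ has exactly one of the points $s_i(b)$ in its relative interior. The resulting labelling of the leaves must not depend on $U$.
\end{enumerate}
Two families over $B$ are \emph{equivalent} if, over each point, they have the same fibre up to isomorphism of $n$-marked curves.
\end{definition}

\begin{remark}
Condition (2) can only be asked of some polyhedral structure, not of all: for the trivial family $\R\times C\to\R$ it fails once we introduce a one-dimensional cell with direction $(2,w)$, where $w$ is the primitive direction of an edge of $C$.
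\end{remark}

For $\alpha\in\N_{>0}$ let $U_\alpha:=\{a\in\mn:|a_{ij}|<\alpha\text{ for all }i\neq j\}$. If $a\in U_\alpha$, all vertices of $C(a)$ have heights in $(-\alpha,\alpha)$. We define $s_i^\alpha(a)\in\ft^{-1}(a)$ to be the point of height $-\alpha$ on leaf $i$ if $i<n$, and the point of height $\alpha$ on leaf $n$ if $i=n$. By \eqref{coordinates} its coordinates are $x_i=-\alpha$ and $x_j=a_{ij}$ for $j\neq i$ in the first case, and $x=(\alpha,\dots,\alpha)$ in the second. So the $s_i^\alpha$ are integer affine linear sections of $\ft$.

\begin{proposition}\label{pullback}
Let $B$ be smooth and let $f:B\to\mn$ be a morphism. Then $\pi_B:B^f\to B$, marked by the sections $b\mapsto(b,s_i^\alpha(f(b)))$, is a family whose fibre over $b$ is the marked curve $C(f(b))$. In particular, taking $f=\id$, the forgetful map is a family.
\end{proposition}

\begin{proof}
We use proposition \ref{product} throughout. Let $p=\gamma_i(b,t)$ be a point of the variety $B^f$ and let $v\in\Star_B(b)$. For small $\epsilon\geq0$ we have $\gamma_i(b+\epsilon v,t)=p+\epsilon w$ with a fixed vector $w$, which lies in $\Star_{B^f}(p)$ and maps to $v$. So $\pi_B$ is locally surjective. Lemma \ref{line} gives (1) and identifies the fibres. A cell $\rho$ of notation \ref{cells} is either the graph of an integer affine linear function on a cell $\beta$ or has full dimension in some $\beta\times\R$. In both cases its lattice, and hence that of $\gamma_i(\rho)$, maps onto the lattice of $\beta$, which proves (2). Finally, (3) holds on the open subsets of the sets $f^{-1}(U_\alpha)$ on which $f$ is integer affine linear, and the $i$-th section marks leaf $i$.
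\end{proof}

The same proof applies to any marking of $\ft$ whose $i$-th section marks leaf $i$, such as the one chosen in \cite{FH}, and all these choices give equivalent families.

\section{The fibre morphism}\label{sec_morphism}

We turn to the opposite direction, from families to morphisms.

\begin{definition}
For a family $g:T\to B$ let $\varphi_g:B\to\mn$ be the map which sends $b$ to the isomorphism class of the $n$-marked curve $T_b:=g^*(b)$.
\end{definition}

\begin{proposition}\label{morphism}
The map $\varphi_g$ is a morphism.
\end{proposition}

The main theorem is an immediate consequence, so we state it first.

\begin{theorem}[Fran\c{c}ois--Hampe]\label{main}
Let $n\geq3$ and let $B$ be a smooth tropical variety. Then $g\mapsto\varphi_g$ and $f\mapsto(\pi_B:B^f\to B)$ are mutually inverse bijections
\[
\left\{\begin{array}{c}\text{equivalence classes of families}\\ \text{of $n$-marked curves over $B$}\end{array}\right\}
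\longleftrightarrow
\bigl\{\text{morphisms } B\to\mn\bigr\}.
\]
\end{theorem}

\begin{proof}
Both maps are defined, by propositions \ref{morphism} and \ref{pullback}. By definition, $g$ and $g'$ are equivalent if and only if $\varphi_g=\varphi_{g'}$. By proposition \ref{pullback}, the family $B^f$ has $\varphi_{\pi_B}=f$.
\end{proof}

It remains to prove proposition \ref{morphism}. In an $n$-marked rational curve, the \emph{type} of an oriented edge is the set $I\subseteq[n]$ of leaves whose infinite ends lie ahead of it. Leaf $i$, oriented outwards, has type $\{i\}$, and an oriented edge is determined by its type. Directions of edges are always taken to be primitive.

\begin{lemma}[Menelaus relation]\label{menelaus}
Let $C\subseteq V$ be a smooth $n$-marked rational curve whose leaf $i$ has outward direction $u_i$ and contains the point $s_i$. Then an edge $E$ of type $I$ has direction $u_I:=\sum_{i\in I}u_i$. If $\mu$ is a linear form with $\mu(u_I)=1$, then the line through $E$ contains the point
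\begin{equation}\label{point}
z_I:=\sum_{i\in I}\bigl(\mu(u_i)\,s_i-\mu(s_i)\,u_i\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The moment $y\wedge w\in\bigwedge^2V$ of an oriented edge with direction $w$ does not depend on the point $y$ of the edge. Direction and moment change sign with the orientation. At a vertex $v$ the outgoing directions $w_k$ add up to zero, and hence so do the outgoing moments $v\wedge w_k$. Summing over all vertices ahead of $E$ shows that $E$ has direction $u_I$ and that $y\wedge u_I=\sum_{i\in I}s_i\wedge u_i$ for $y\in E$; for an outward leaf both statements are trivial. Contracting with $\mu$ gives $y-\mu(y)u_I=z_I$.
\end{proof}

From now on we fix a family $g:T\to B$, a point $b_0\in B$ and marking sections $s_1,\dots,s_n$ near $b_0$. We write $u_i$ for the direction of leaf $i$ of $T_{b_0}$. By lemma \ref{support}, the support of $T_b$ is $g^{-1}(b)$.

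\begin{lemma}\label{nearby}
For all $b$ in a neighbourhood $U$ of $b_0$, leaf $i$ of $T_b$ has direction $u_i$ for all $i$, and every type of an edge of $T_{b_0}$ is the type of an edge of $T_b$.
\end{lemma}

\begin{proof}
It suffices to show that each sequence $b_\nu\to b_0$ has a subsequence along which the claims hold. Fix a polyhedral structure of $T$. An edge of a fibre meets the relative interior of some cell in a segment, and its direction spans the kernel of the linear part of $g$ on that cell. So only finitely many directions occur. If a vertex of a fibre lies in the relative interior of a cell $\tau$, then $g$ is injective on $\tau$, since no segment in the fibre passes through a vertex.

After passing to a subsequence, the curves $T_{b_\nu}$ therefore have the same underlying marked tree and the same edge directions, and each vertex has the form $(g|_\tau)^{-1}(b_\nu)$ for a fixed cell $\tau$. So the vertices converge. As $T$ is closed and $g$ is continuous, each edge converges to a point, segment or ray in $T_{b_0}$, and this limit lies in a single edge. The limit of leaf $i$ is a ray containing $s_i(b_0)$. It thus lies in leaf $i$ of $T_{b_0}$, which proves the first claim.

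Let $E$ be a bounded edge of $T_{b_0}$ of type $I$, and choose an interior point $y$ of $E$ which is not the limit of a vertex. Colour a vertex of $T_{b_\nu}$ red if its limit lies in the component of $T_{b_0}\setminus\{y\}$ ahead of $y$, and blue otherwise. The leaves at red vertices are exactly those in $I$. An edge from a blue to a red vertex converges to a segment through $y$, so it has the direction $u_I$ of $E$. If there are $m$ such edges, then the sum of the balancing conditions at the red vertices reads
\[ \sum_{i\in I}u_i-m\,u_I=0. \]
Hence $m=1$, and the only edge from blue to red has type $I$.
\end{proof}

\begin{proof}[Proof of proposition \ref{morphism}]
We work on the neighbourhood $U$ of lemma \ref{nearby} and say ``affine'' for ``integer affine linear in $b\in U$''. We have to show that the coordinates $a_{ij}(b)$ of $\varphi_g(b)$ are affine. For each type $I$ occurring in $T_{b_0}$ let $E_I(b)$ be the edge of that type in $T_b$. As $u_I$ is primitive, we can fix an integer form $\mu$ with $\mu(u_I)=1$. Then \eqref{point} gives a point $z_I(b)$ on the line through $E_I(b)$, and $z_I$ is affine because the sections $s_i$ are.

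Fix $i<n$ and consider the function $x_i$ of section \ref{sec_product} on the tree $T_b$. Its slope along an edge of type $J$ is
\[ \chi(J):=|J\cap\{n\}|-|J\cap\{i\}|. \]
Let $v$ be a vertex of $T_{b_0}$. The types $J_0,\dots,J_r$ of its outgoing edges partition $[n]$, so $\sum_k\chi(J_k)=0$. By \eqref{smooth} there is an integer linear form $\ell_v$ with $\ell_v(u_{J_k})=\chi(J_k)$ for all $k$.

Let $K_v(b)$ be the subtree of $T_b$ which consists of the edges $E_{J_k}(b)$ and the paths between them. No edge of $K_v(b)$ separates two leaves of the same $J_k$, so its type $J$ is a union of some of the $J_k$. Its direction is $u_J$ by lemmas \ref{menelaus} and \ref{nearby}, and $\ell_v(u_J)=\chi(J)$ because both sides are additive in $J$. Thus $x_i$ and $\ell_v$ have the same slopes on $K_v(b)$, that is,
\[ x_i=\ell_v+c_v(b)\quad\text{on }K_v(b) \]
for some $c_v(b)\in\R$.

If $v$ and $w$ are joined by an edge of type $I$, then $E_I(b)$ lies in both $K_v(b)$ and $K_w(b)$. So $\ell_w-\ell_v$ has the constant value $c_v(b)-c_w(b)$ on $E_I(b)$, and hence on the line through it. Therefore
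\[ c_v(b)-c_w(b)=(\ell_w-\ell_v)(z_I(b)) \]
is affine. Since $T_{b_0}$ is connected, $c_v-c_w$ is affine for any two vertices $v,w$.

Finally, let $j,k\notin\{i,n\}$, and let $v,w$ be the vertices of the leaves $j,k$ of $T_{b_0}$. On the leaves $j$ and $k$ of $T_b$ the function $x_i$ has the values $a_{ij}(b)$ and $a_{ik}(b)$. So the cross ratio
\[ a_{ij}(b)-a_{ik}(b)=\ell_v(s_j(b))-\ell_w(s_k(b))+c_v(b)-c_w(b) \]
is affine. This holds for all $i<n$, and $a_{12}=0$. Hence first all $a_{1j}$ and then all $a_{ij}$ are affine.
\end{proof}

\begin{remark}\label{axiom}
In \cite{FH}, condition (2) of definition \ref{family} serves to make $\varphi_g$ integral, and \cite[remark 4.3]{FH} asks whether it can be dropped. The proof above does not use it. So theorem \ref{main} also holds for families defined without (2), and each such family is equivalent to one which satisfies (2).
\end{remark}

\end{document}
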